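# Unorientable JT supergravities as renormalized double-cut matrix models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Six of the ten $\mathcal N=1$ Jackiw–Teitelboim (JT) supergravities classified by Stanford and Witten have a divergent crosscap amplitude. Johnson, Rosso and Svesko conjectured that two of them, in the Dyson classes $\boldsymbol\beta=1,4$, can be defined by double-cut matrix models. We prove this for the circular form of those models, and we construct the other four theories by the same argument. A single logarithmic shift of the Fermi level removes the divergence non-perturbatively. After the shift, the spectrum and all multi-boundary correlators converge at every value of the coupling, to limits that do not depend on the truncation. The limits have finite asymptotic genus expansions to all orders, and we compute the first terms beyond the crosscap.

## I. Introduction

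The sum over topologies in JT gravity is the genus expansion of a double-scaled matrix ensemble [1]. With $\mathcal N=1$ supersymmetry the random matrix is the supercharge $Q$, and a boundary of length $\beta$ inserts ${\rm Tr}\,e^{-\beta Q^2}$. The disk gives the eigenvalue density
$$\rho_0(q)=\frac{\cosh 2\pi q}{\pi\hbar},\qquad \hbar=e^{-S_0}.\tag{1}$$
Stanford and Witten [2] found ten such theories, corresponding to the three Dyson ensembles $\boldsymbol\beta=1,2,4$ and the seven Altland–Zirnbauer (AZ) ensembles $(\boldsymbol\alpha,\boldsymbol\beta)$.

The four theories with $\boldsymbol\beta=2$ are understood beyond perturbation theory. Johnson [3] defined the AZ cases through string equations. Johnson, Rosso and Svesko [4] identified the Dyson case with a model in which two cuts merge. Rosso and Turiaci [5] studied its deformations, and Eniceicu, Murdia and Torchylo [6] obtained its partition function and density correlators from a convergent Fredholm expansion.

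The other six theories are $\boldsymbol\beta=1,4$ and $(\boldsymbol\alpha,\boldsymbol\beta)=(0,1),(1,1),(1,4),(3,4)$. Their path integrals diverge because of small crosscaps. The matrix model reproduces the crosscap measure, but the divergence stopped the analysis of [2] at that order. The related bosonic problem has since been studied perturbatively, with a cutoff or formally [7–10]. To our knowledge, none of the six has had a non-perturbative definition. Ref. [4] conjectured that double-cut models provide one for the two Dyson cases.

This paper constructs all six. Two observations point the way. First, the divergent part of the crosscap density does not depend on $q$, so it looks like a shift of the Fermi level $\mu$. Second, once the crosscap is absorbed into the background density $\rho$, the interactions in the loop equations are suppressed by $1/\rho$, which decays exponentially. This suggests that a model truncated at order $k$ needs only the counterterm
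$$\mu_{\rm b}\simeq\mu-2\hbar\Big(\frac2{\boldsymbol\beta}-1\Big)\log k .\tag{2}$$
We prove that this is true of the probability measure itself, at any $\hbar$.

Section II defines the models and states the result. Section III develops perturbation theory. Section IV removes the regulator non-perturbatively and justifies the perturbative series. Section V discusses what remains open, and three appendices contain the estimates.

## II. Double-cut matrix models

As in [6], we put the eigenvalues on a circle, $q\in\mathbb R/L\mathbb Z$, where two ends of a cut can collide at $q=0$. For $\boldsymbol\beta=2$ this is the unitary matrix model, which has the same string equations as the symmetric Hermitian model of [4].

The ensembles can be treated together as gases of point charges $\nu$:

| | $\nu$ | $s$ | $\Gamma$ |
|---|---|---|---|
| Dyson | $\sum_{i=1}^N\delta_{q_i}$ | $1$ | $0$ |
| AZ, $0<q_i<L/2$ | $\sum_{i=1}^N(\delta_{q_i}+\delta_{-q_i})+\Gamma\delta_0$ | $2$ | $\boldsymbol\alpha/\boldsymbol\beta-\frac12$ |

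We set
$$b=\frac{\boldsymbol\beta}{s},\qquad \kappa=1-\frac{\boldsymbol\beta}2,\qquad \lambda=\frac2{\boldsymbol\beta}-1,\qquad \mathcal N=sN+\Gamma .$$
We write $\nu(h)=\int h\,d\nu$ and ${\rm Tr}\,h(Q)=\sum_ih(q_i)$, omitting the constant degeneracy factors of [2]. In the AZ case all test functions are even and all vector fields are odd.

A neutral charge distribution $\xi$, in an angular coordinate $\theta$, has energy
$$\mathcal E(\xi)=-\iint\log\Big|2\sin\frac{\theta-\theta'}2\Big|\,d\xi\,d\xi=\sum_{j\ge1}\frac{|\xi_j|^2}{j},\qquad \xi_j=\xi(e^{ij\theta}).$$
Let $\mathcal E^\circ$ be the same double integral without the self-energies of point charges. With angle $2\pi q/L$, the matrix model is the probability measure proportional to
$$e^{-\frac b2\mathcal E^\circ(\nu-\rho_{\rm b})}\prod_i dq_i,\qquad \rho_{\rm b}=\frac{P(q)-1+\mu_{\rm b}}{\pi\hbar},\qquad \int\rho_{\rm b}\,dq=\mathcal N.\tag{3}$$
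Near the origin this contains the usual factor $\prod|q_i-q_j|^{\boldsymbol\beta}$, or $\prod|q_i^2-q_j^2|^{\boldsymbol\beta}\prod q_i^{\boldsymbol\alpha}$ in the AZ case. The profile $P$ fixes the potential, and $N$ fixes the bare Fermi level $\mu_{\rm b}$.

### A. The double scaling limit

A *regulator* is a smooth, even, $L$-periodic profile $P$ with $P(0)=1$ that is non-decreasing on $[0,L/2]$. A sequence of regulators is *admissible* if:

- $L\to\infty$ and $P\to\cosh2\pi q$ locally uniformly;
- $|P^{(j)}|\le C_jP$ for each $j$, uniformly along the sequence;
- for each $D$ there is $c_D>0$ such that eventually $P\ge c_D|q|^D$ for $|q|\le L/2$.

The main examples have trigonometric polynomial potentials:
$$P(q)=p_k\Big(\frac L\pi\sin\frac{\pi q}L\Big),\qquad p_k(z)=\sum_{j=0}^k a_j\frac{(2\pi z)^{2j}}{(2j)!}.\tag{4}$$
The choice $a_j=1$ is the truncation of the couplings $t_{2j}=\pi^{2j}/j!^2$ used in [4]. The choice $a_j=\prod_{i<j}(1-i^2/k^2)$ is the $(2,4k)$ minimal superstring. In both cases $a_j$ is non-increasing in $j$, which gives $|p_k^{(j)}|\le(2\pi)^jp_k$. Both are therefore admissible when $k,L\to\infty$ at any relative rate.

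Define
$$\Lambda=\frac1\pi\int_0^\infty\frac{\log P(y)}{y^2}\,dy,$$
and choose $N$ so that
$$\mu_{\rm b}+\hbar\lambda\Lambda\longrightarrow\mu .\tag{5}$$
This is possible because one extra eigenvalue changes $\mu_{\rm b}$ by $O(1/L)$.

For the superstring, $p_k$ has zeros $\pm iz_j$ with $z_j=\frac k\pi\sin\frac{(2j-1)\pi}{4k}$. At $L=\infty$ one finds $\Lambda=\sum_j1/z_j=2\log(16e^{\gamma_E}k/\pi)+o(1)$, which gives (2). For $\boldsymbol\beta=1$ the bare level therefore tends to $-\infty$, deep on the gapped side of the classical transition.

**Main result.** *Take a Dyson ensemble with any $\boldsymbol\beta>0$, or an AZ ensemble with $\boldsymbol\beta\in\{1,2,4\}$ and $\boldsymbol\alpha>-1$. Fix $\hbar>0$ and $\mu\in\mathbb R$. Along every admissible sequence satisfying (5):*

1. *The eigenvalues converge in law to a point process that depends only on the ensemble, $\hbar$ and $\mu$.*
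2. *Every correlator $\langle{\rm Tr}\,e^{-\beta_1Q^2}\cdots{\rm Tr}\,e^{-\beta_pQ^2}\rangle$ with ${\rm Re}\,\beta_j>0$ converges to the corresponding finite correlator of that process.*
3. *For $\mu=1+\hbar m$ with $m$ fixed, the limiting correlators have asymptotic expansions to all orders as $\hbar\to0$. The coefficients are generated by the loop equation (13), starting from the density (1).*

### B. Absorbing the crosscap

Let $|\partial|$ multiply a Fourier mode by the modulus of its wavenumber. Dyson's entropy term $\kappa\int\rho\log\rho$ [11] suggests that the density is corrected by $\lambda\sigma_P$, where
$$\sigma_P=-\frac{|\partial|\log P}{2\pi}=\frac1{2\pi^2}\int_0^\infty\frac{dy}{y^2}\log\frac{P(q+y)P(q-y)}{P(q)^2}.$$
The derivatives of $\log P$ are uniformly bounded. Hence so are those of $\sigma_P$, and they converge by dominated convergence. Only the constant $\sigma_P(0)=\Lambda/\pi$ diverges.

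A factor $1+q^2/z^2$ in $P$ contributes $z/\pi(q^2+z^2)$ to $\sigma_P$. Summing over the values $z=(2j-1)/4$ that occur in $\cosh2\pi q$ gives
$$\sigma_P(q)-\sigma_P(0)\longrightarrow\sigma(q)=\frac1{2\pi}\int_0^\infty\frac{\cos\ell q-1}{\sinh(\ell/4)}\,d\ell .\tag{6}$$

To use this exactly, associate to a positive density $\rho$ of mass $\mathcal N$ and a function $W$ the probability measure
$$\mathbb P_{\rho,W}\propto e^{-\frac b2\mathcal E^\circ(\xi)+\xi(W)}\prod_i\rho(q_i)^\kappa\,dq_i,\qquad \xi=\nu-\rho .\tag{7}$$
For smooth $h$ one has $\mathcal E^\circ(\xi+|\partial|h)=\mathcal E^\circ(\xi)+2\pi\xi(h)+{\rm const}$. It follows that (3) equals (7) with
$$\rho=\rho_{\rm b}+\lambda\sigma_P+|\partial|w,\qquad W=-\frac\kappa s\log\frac{\pi\hbar\rho}{P}-\pi b\,w,\tag{8}$$
for any smooth even $w$ that makes $\rho$ positive.

Fix a smooth even cutoff $\chi$ that equals 1 on $[-1,1]$, vanishes outside $[-2,2]$, and is non-increasing on $[0,\infty)$. Write $\langle q\rangle=1+|q|$. By (5),
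$$\pi\hbar\rho=P+O(\langle q\rangle)+\pi\hbar|\partial|w .$$
Take $w=R^3\chi(q/R)$. Then $|\partial|w\ge cR^2$ on $[-R,R]$ and $|\partial|w=O(R^2)$ everywhere. A large fixed $R$ therefore makes $\rho$ comparable to $P$. For $\mu=1+\hbar m$ and small $\hbar$ we simply take $w=0$.

The functions $\rho$ and $W$ now converge locally, with all derivatives, to regulator-independent limits. Far enough along the sequence they obey, for $|q'|\le|q|\le L/2$,
$$|\rho^{(j)}|\le C_j\rho,\qquad \rho\ge c_D\langle q\rangle^D,\qquad \rho(q')\le C\rho(q),\qquad |W^{(j)}|\le C_j\frac{\langle q\rangle}\rho .\tag{9}$$
Here and below, positive constants $C,c$ do not depend on the position in the sequence. When $\mu=1+\hbar m$ they are also uniform for small $\hbar$.

The form (7) behaves simply under changes of variable, a tool developed in [12]. For an odd increasing diffeomorphism $\Phi$ of the circle, put
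$$K_\Phi(\xi)=\iint\log\frac{\sin\frac12(\Phi(\theta)-\Phi(\theta'))}{\sin\frac12(\theta-\theta')}\,d\xi\,d\xi ,$$
with the diagonal included. Each eigenvalue acquires a factor $\Phi'$ from the Jacobian, $\Phi'^{-\boldsymbol\beta/2}$ from the diagonal, and $\Phi'^{-\kappa}$ from $\rho^\kappa$. These cancel, so
$$\Phi^*\,\mathbb P_{\Phi_*\rho,\,W\circ\Phi^{-1}}\propto e^{\frac b2K_\Phi(\xi)}\,\mathbb P_{\rho,W}.\tag{10}$$
For a Möbius map the kernel is a sum of one-variable functions, and $K_\Phi$ vanishes on neutral charges. We may therefore use the angle $\theta$ defined by
$$\tan\frac\theta2=x=\frac L\pi\tan\frac{\pi q}L .\tag{11}$$
In the limit $x=q$, and infinite energy is the point $\theta=\pi$. Unless an argument $q$ is shown, $\rho$ now denotes the density in $\theta$.

## III. Perturbative physics

### A. Loop equations

Define
$$\mathcal Hg(\theta)={\rm p.v.}\!\int\frac{g(\theta')\,d\theta'}{2\tan\frac12(\theta-\theta')},\qquad T_v(\xi)=\iint\frac{v(\theta)-v(\theta')}{2\tan\frac12(\theta-\theta')}\,d\xi\,d\xi .$$
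Then $\mathcal H\partial=\pi|\partial|$, and $\mathcal H^2=-\pi^2$ modulo constants. The kernel of $T_v$ is smooth when $v$ is.

Move the eigenvalues along $v=g/\rho$, with generator $D_v=\sum_iv(\theta_i)\partial_{\theta_i}$. This amounts to moving all of $\xi$ and then restoring the background. The first operation changes $-\frac b2\mathcal E^\circ$ by $\frac b2T_v$ minus its diagonal terms, and the second changes it by $-b\,\xi(\mathcal Hg)$. Including the Jacobian and the other factors in (7), the total variation is $-b\,\xi(\mathcal Hg)+\mathcal R[g]$, where
$$\mathcal R[g]=\frac b2T_{g/\rho}(\xi)+\frac\kappa s\,\xi\Big(\frac{g'}\rho\Big)+\xi\Big(\frac{gW'}\rho\Big)+\int gW'\,d\theta-\Gamma\Big(\frac\kappa s+\frac{b\Gamma}2\Big)\frac{g'(0)}{\rho(0)} .\tag{12}$$
The flow preserves the collision sets and the AZ endpoints, so integration by parts has no boundary terms. For any smooth observable $\mathcal O$,
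$$b\,\langle\xi(\mathcal Hg)\,\mathcal O\rangle=\langle D_{g/\rho}\mathcal O+\mathcal R[g]\,\mathcal O\rangle .\tag{13}$$

Given a smooth $h$, take $g=-\mathcal Hh/\pi^2b$. The left side of (13) becomes $\langle\xi(h)\mathcal O\rangle$, and
$$D_{g/\rho}\,\xi(h_1)=\frac1{\pi b}\int h\,|\partial|h_1\,d\theta+\xi\Big(\frac{gh_1'}\rho\Big).\tag{14}$$

Now put $\mu=1+\hbar m$ and remove the regulator. The background becomes
$$\rho(q)=\rho_0+\rho_{1/2},\qquad \rho_{1/2}=\frac m\pi+\lambda\sigma,\qquad W=-\frac\kappa s\log\Big(1+\frac{\rho_{1/2}}{\rho_0}\Big).\tag{15}$$
Equation (13) involves this background only through $1/\rho$ and $W$. Both are smooth on the whole $\theta$ circle, since they vanish to infinite order at $\theta=\pi$. Both are $O(\hbar)$ and have expansions in $\hbar$ in every $C^r$ norm.

Take $\mathcal O=\prod_j\xi(h_j)$. Then (13) expresses a moment of $\xi$ as Wick contractions, given by the first term of (14), plus moments with an explicit factor of $\hbar$. All the moments have smooth kernels, and Fourier expansion extends the relation from products to such kernels. Each order in $\hbar$ is therefore fixed in finitely many steps, and no further divergence appears.

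### B. Comparison with JT supergravity

At leading order $\xi$ is a centered Gaussian field. With one boundary,
$$s\langle{\rm Tr}\,e^{-\beta Q^2}\rangle=\frac{e^{\pi^2/\beta}}{\hbar\sqrt{\pi\beta}}+\frac1{\sqrt{\pi\beta}}\Big[m+\frac\lambda2\int_0^\infty\frac{e^{-\ell^2/4\beta}-1}{\sinh(\ell/4)}\,d\ell\Big]-\Gamma+O(\hbar).\tag{16}$$
The first term is the disk. The rest is the genus one-half term of the matrix model, which [2] matched to a trumpet ending on a crosscap. Its small-$\ell$ divergence has been subtracted, and $m$ is the finite part of the subtraction.

With two boundaries, (14) gives the double trumpet,
$$s^2\langle{\rm Tr}\,e^{-\beta_1Q^2}\,{\rm Tr}\,e^{-\beta_2Q^2}\rangle_c=\frac2b\,\frac{\sqrt{\beta_1\beta_2}}{\pi(\beta_1+\beta_2)}+O(\hbar).\tag{17}$$

The next order is simple in the Dyson case. The form $T_v$ couples only Fourier modes of equal sign, so its Gaussian mean is zero. The one-point correction then comes from $\int gW'$, and the two-point correction from $\kappa\,\xi(g'/\rho)$:
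$$\langle{\rm Tr}\,h\rangle=\int(\rho_0+\rho_{1/2})\,h\,dq-\frac{\hbar\lambda}2\int\frac{\rho_{1/2}\,|\partial|h}{\cosh2\pi q}\,dq+O(\hbar^2),\tag{18}$$
$$\langle{\rm Tr}\,h_1\,{\rm Tr}\,h_2\rangle_c=\frac1{\pi\boldsymbol\beta}\int\Big[h_1|\partial|h_2-\frac{\hbar\lambda}2\,\frac{(|\partial|h_1)(|\partial|h_2)}{\cosh2\pi q}\Big]dq+O(\hbar^2).\tag{19}$$

There are two checks. At $\boldsymbol\beta=2$ the corrections vanish, in agreement with [2,4]. Replacing $\cosh2\pi q$ by 1 in (19) gives the familiar form factors $2\tau-2\tau^2$ for $\boldsymbol\beta=1$ and $\tau/2+\tau^2/4$ for $\boldsymbol\beta=4$, with $\tau$ the time in Heisenberg units.

## IV. Non-perturbative physics

We first study models whose density stops growing after about $n$ eigenvalues, and for which the limit is easy to take. We then show that restoring the growth has little effect near the origin.

### A. A toy model

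Call the ensemble with constant $\rho$ and $W=0$ *flat*. It is the circular $\boldsymbol\beta$ ensemble in the Dyson case, and a Jacobi ensemble with fixed exponents in the AZ case. Its angles, multiplied by $\mathcal N/2\pi$, are known to converge in law as $N\to\infty$, to the sine process [13] and the hard-edge process [14] respectively. Appendix A shows that, uniformly in $N$,
$$\log\langle e^{\xi(g)}\rangle_{\rm flat}\le\frac{\mathcal E(g')}{2\pi^2b}+C\int|g'|\,d\theta .\tag{20}$$
The first term is exactly the Gaussian value, and its sharp coefficient will be needed.

Encode the background of the full model in an odd increasing function $f$ of $x$:
$$F(q)=\int_0^q\rho(y)\,dy,\qquad f=\frac{\mathcal N}\pi\tan\frac{\pi F}{\mathcal N},\qquad \rho\,d\theta=\frac{df}{1+(\pi f/\mathcal N)^2}.\tag{21}$$
A linear $f$ gives a Möbius image of the flat background.

Let $n$ run over powers of two with $n_0\le n\le\mathcal N/100$, where $n_0$ is a large constant multiple of $1+F(1)$. Put $x_n=f^{-1}(n)$. The toy model $\mathbb P_n$ is the measure (7) defined by
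$$f_n=\chi(f/n)\,f+\big(1-\chi(f/n)\big)\frac{2n\,x}{x_n},\qquad W_n=\chi(f/n)\,W .\tag{22}$$
Its background agrees with the full one on the window $I_n=\{|f|<n/2\}$.

Let $(f_t,W_t)$, $0\le t\le1$, interpolate linearly from $(f_n,W_n)$ to $(f_{2n},W_{2n})$. For the largest $n$, interpolate to $(f,W)$ instead. Let $\rho_t$ be the corresponding density, and set
$$\Phi_t=2\arctan\frac{f_t}n,\qquad \psi=-\frac{\dot\Phi_t}{\Phi_t'} .$$
The vector field $\psi$ transports $\rho_t$, and $\Phi_t$ maps $\rho_t$ to a Möbius image of the flat background.

The width of the deformed region is measured by
$$M=2+\log n+\max\{|q|\le L/2:\ |F(q)|\le200n\}.$$
By (9), $M\le C_Dn^{1/D}$ for every $D$. At fixed $n$, eventually $M\le C\log n$.

Call a function *tame* if it and each of its $\theta$ derivatives is bounded by a power of $M$, uniformly in $n$, $t$ and the regulator. Appendix C verifies three properties:

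- **(a)** $\log\Phi_t'$, $W_t$ and $\psi$ are tame.
- **(b)** $\psi$ and $\dot W_t$ vanish within a distance $M^{-C}$ of $I_n$.
- **(c)** Outside $I_n$, the functions $n/\rho_t$, $nW_t$ and $n\dot W_t$ are tame.

Let $\mathbb P_*$ be the Möbius-transformed flat ensemble pulled back by $\Phi_t$. By (10),
$$\mathbb P_{\rho_t,W_t}\propto e^X\,\mathbb P_*,\qquad X=-\tfrac b2K_{\Phi_t}(\xi)+\xi(W_t).\tag{23}$$
Write $\|\xi\|^2=\sum_{j\ge1}|\xi_j|^2/j^4$. From (20) and (a), Appendix B derives
$$\langle\xi(g)^2\rangle_*\le M^C\!\int g'^2\,d\theta,\qquad \langle e^{X+b\|\xi\|^2/32}\rangle_*\le e^{M^C},\qquad \langle e^{b\|\xi\|^2/32}\rangle_t\le e^{M^C}.\tag{24}$$
Smooth fluctuations are thus bounded by a power of $M$, although the deformed region holds about $n$ eigenvalues.

We can now remove the regulator at fixed $n$. The functions $\Phi_0$ and $W_n$ converge smoothly on the circle. Under $\mathbb P_*$, the eigenvalues in any bounded range of $x$ converge by [13,14].

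To include $x=\infty$, take a smooth $g$ and subtract $g(\pi)$, which does not change $\xi(g)$. Cutting off the result within a distance $\epsilon$ of $\pi$ removes a function whose derivative has squared $L^2$ norm $O(\epsilon)$. By the first bound in (24), each $\xi(g)$ therefore converges jointly with the local eigenvalues. The same bound controls the high modes, so $\xi$ converges in law in the norm $\|\cdot\|$.

The weight $e^X$ is continuous in this norm, and it is uniformly integrable by the second bound in (24). Hence $\mathbb P_n$ converges to a limit $\mathbb P_n^\infty$ that does not depend on the regulator.

### B. The full model

Let $\Omega$ be an event determined by the eigenvalues in $I_n$, and let $p(t)$ be its probability along the interpolation. The flow of $\psi$ fixes $I_n$, so (10) gives
$$\dot p={\rm Cov}_t\Big(1_\Omega,\ \tfrac b2T_\psi(\xi)+\xi(\dot W_t+\psi W_t')\Big).\tag{25}$$
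The second term is small by (b) and (c). The first is not small, but it can be removed by moving only eigenvalues outside $I_n$.

Let $S$ be convolution with an even bump of unit mass and width $\eta=n^{-1/9}$. Choose the configuration-dependent function
$$g=S(\psi\,S\xi).$$
By (b) it vanishes near $I_n$. Since $S$ commutes with $\mathcal H$, and $\mathcal H$ is antisymmetric,
$$\tfrac12T_\psi(S\xi)=\int\psi\,(S\xi)\,\mathcal HS\xi\,d\theta=-\xi(\mathcal Hg).\tag{26}$$

Repeat the derivation of (13), holding the eigenvalues in $I_n$ fixed. No derivative falls on $1_\Omega$. The dependence of $g$ on the eigenvalues adds the Jacobian term
$$\Delta=\sum_i\frac1{\rho_t(\theta_i)}\,\frac{\partial g(\theta)}{\partial\theta_i}\bigg|_{\theta=\theta_i}=\sum_i\frac{d(\theta_i)}{\rho_t(\theta_i)}={\rm const}+\frac1s\,\xi\Big(\frac d{\rho_t}\Big).$$
Because $g$ is linear in $\xi$, the function $d$ is deterministic. It vanishes near $I_n$ and obeys $\|d\|_{C^2}\le M^C\eta^{-4}$. We obtain
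$$b\,\langle1_\Omega\,\xi(\mathcal Hg)\rangle_t=\langle1_\Omega\,(\mathcal R[g]+\Delta)\rangle_t,$$
and the same identity without $1_\Omega$. Therefore $\dot p={\rm Cov}_t(1_\Omega,Y)$, with
$$Y=\tfrac b2\big[T_\psi(\xi)-T_\psi(S\xi)\big]-\mathcal R[g]-\tfrac1s\,\xi(d/\rho_t)+\xi(\dot W_t+\psi W_t').$$

The bracket is at most $M^C\eta\|\xi\|^2$, because the kernel of $T_\psi$ is tame. Every other term contains $1/\rho_t$ or a derivative of $W_t$ outside $I_n$, and so gains a factor $1/n$ from (c). We also have
$$\|g\|_{C^5}\le M^C\eta^{-8}\|\xi\|,\qquad |T_v(\xi)|\le C\|v\|_{C^5}\|\xi\|^2 .$$
Together these give
$$|Y|\le M^C\Big(\eta+\frac{\eta^{-8}}n\Big)(1+\|\xi\|)^3=2M^Cn^{-1/9}(1+\|\xi\|)^3 .\tag{27}$$

Fix $D$ large in the bound on $M$. By (24), configurations with $\|\xi\|>n^{1/1000}$ contribute $O(e^{-n^c})$ to $\langle|Y|\rangle_t$. On all others, $|Y|\le Cn^{-1/10}$. Thus
$$|\dot p|\le Cn^{-1/10}p+Ce^{-n^c}.$$
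The same argument applies to $\Omega$ at levels $2n,4n,\dots$, ending at the full model $\mathbb P$. The errors are summable, so Grönwall's inequality yields
$$\boxed{\ |\mathbb P(\Omega)-\mathbb P_n(\Omega)|\le Cn^{-1/10}\,\mathbb P_n(\Omega)+Ce^{-n^c}\ }\tag{28}$$
uniformly in the regulator.

This estimate first controls the number of eigenvalues. Under $\mathbb P_n$, the number in $I_n$ is at most $2n+|\Gamma|+\xi(\chi(2f/n))$, and the test function here is tame. By (24) and (28), the full model has more than $10n$ eigenvalues in $I_n$ with probability at most $Ce^{-n^c}$. For $n>\mathcal N/100$ there are fewer than $Cn$ eigenvalues in total. Since $F(R)\le Ce^{CR}/\hbar$, we conclude that for every $p\geq1$,
$$\big\langle\#\{i:|q_i|\le R\}^p\big\rangle^{1/p}\le C_p\,e^{CR}/\hbar .\tag{29}$$

In particular, the point processes are tight. By (28), any limit point differs from $\mathbb P_n^\infty$ by $O(n^{-1/10})$ in total variation on every compact subinterval of the limiting window. These windows exhaust the line, and $\mathbb P_n^\infty$ does not depend on the regulator. This proves statement 1.

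Gaussian decay dominates the growth in (29). Each ${\rm Tr}\,e^{-\beta Q^2}$ therefore has uniformly bounded moments, and its part from $|q|>R$ tends uniformly to zero in every $L^p$. This proves statement 2.

### C. Recovering the genus expansion

Let $\mu=1+\hbar m$, and choose $n\approx\hbar^{-A}$ with $A$ large and fixed. In $\mathbb P_n^\infty$ we have $M=O(\log\hbar^{-1})$. By (24), every moment of $\|\xi\|$ is bounded by a power of $\log\hbar^{-1}$, and the loop equation passes to the limit.

The coefficients $1/\rho_n$ and $W_n$ agree with those of (15) on $I_n$. Outside $I_n$ both sets are $O(M^C/n)$ in every $C^r$ norm. We can therefore iterate (13) with controlled remainders, as in [15]. The moments of $\xi$ agree with the series of Section III through any order $\hbar^r$ with $r+1\le A$, up to an error $O(\hbar^{r+1}\log^C\hbar^{-1})$.

To transfer this to the full model, replace each $h_j=e^{-\beta_jq^2}$ by $h_j\,\chi(8F/n)$. The removed part lies at $|q|\ge c\log\hbar^{-1}$. By (24) and (29), its effect in either model is smaller than any power of $\hbar$.

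The product of the $p$ truncated statistics depends only on $I_n$, and has $L^2$ norm $O(\hbar^{-p})$ in both models. By (28) and the Cauchy–Schwarz inequality, its two expectations differ by $O(\hbar^{A/20-p})$. Since $A$ is arbitrary, statement 3 follows. In particular, (16)–(19) are true asymptotic formulae for the non-perturbative theory.

## V. Closing remarks

All ten $\mathcal N=1$ JT supergravities now have a positive, non-perturbative matrix model definition. For the six with a divergent crosscap, the only new input is the renormalization (5). The construction holds for every real $\mu$, so it includes both sides of the transition where the cuts merge.

Some questions remain open. We used circular regulators, and have not treated polynomial Hermitian models, whose outer edges would need additional estimates. We have not found string equations for $\boldsymbol\beta\ne2$. Equation (19) shows that the Dyson correlators in that case have non-zero perturbative corrections, unlike those of [4].

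On the gravity side, our comparison extends only to the disk, the double trumpet and the crosscap measure. Equations (18) and (19) are predictions for suitably subtracted volumes of unorientable supermoduli spaces. The parameter $m$ is not fixed by the matrix model, and it would be interesting to know whether supergravity selects a value.

## Appendix A: The flat ensembles

It is enough to prove (20) for trigonometric polynomials. It then extends by continuity to all $g$ with $g'\in L^2$.

**Dyson case.** We use the model of Killip and Nenciu [16] and the martingale studied by Chhaibi and Najnudel [17]. Let $\alpha_j$, $j\geq0$, be independent and rotation invariant, with $|\alpha_j|^2$ distributed as ${\rm Beta}(1,\boldsymbol\beta(j+1)/2)$. Starting from $\varphi_0=1$ and $B_0=z$, define
$$\varphi_{j+1}=\varphi_j\,(1-\alpha_jB_j),\qquad B_{j+1}=z\,\frac{B_j-\bar\alpha_j}{1-\alpha_jB_j}.$$
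For an independent uniform phase $\omega$, the zeros of $\varphi_{N-1}(1-\omega B_{N-1})$ form the circular ensemble [16].

On the unit circle, $\arg B_{N-1}=N\theta-2\,{\rm Im}\log\varphi_{N-1}$. This function is increasing, and advances by $2\pi$ between consecutive eigenvalues. Up to a constant, it therefore equals $2\pi$ times the counting function with an error of at most $\pi$. Integration by parts gives
$$|\xi(g)-U_{N-1}|\le\frac12\int|g'|\,d\theta,\qquad U_j=\frac1\pi\int g'\,{\rm Im}\log\varphi_j\,d\theta .\tag{A1}$$

Rotation invariance makes $\log\varphi_j$ a martingale. On $|z|=\frac12$ we have $|B_{j+1}|\le\frac12(|B_j|+|\alpha_j|)$, so $\langle|B_j|^2\rangle=O(1/j)$. The increments then have variance $O(1/j^2)$, and each Taylor coefficient of $\log\varphi_j$ converges in $L^2$.

Since $B_j\to0$ there, the limit has the same law as the limiting logarithm of the characteristic polynomial. In that limit the modes $\xi_j$ are independent complex Gaussians with $\langle|\xi_j|^2\rangle=2j/\boldsymbol\beta$ [18]. Thus $U_{N-1}$ is a conditional expectation of a centered Gaussian of variance $\mathcal E(g')/\pi^2\boldsymbol\beta$. Jensen's inequality and (A1) prove (20).

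**AZ case.** Let $g$ be even with zero mean, so that $\sup|g|\le\int|g'|$. In the variable $y=\sin^2(\theta/2)$, consider Jacobi ensembles with weight $y^a(1-y)^{a'}$, and put
$$G_{\boldsymbol\beta}(g)=\log\big\langle e^{\sum_ig(\theta_i)}\big\rangle .$$
We write $\approx$ for equality up to $O(\int|g'|)$, uniformly in $N$. We first show that fixed changes of $a$, $a'$ or $N$ leave $G_{\boldsymbol\beta}$ unchanged in this sense.

For any one-body weight, the density of the ordered eigenvalues is log-supermodular. Increasing functions are therefore positively correlated [19], and multiplying the density by an increasing function moves the eigenvalues stochastically to the right. For $0\le r\le\boldsymbol\beta$ this gives
$$y_i^{N+1,a}\preceq y_i^{N,a}\preceq y_i^{N,a+r}\preceq y_{i+1}^{N+1,a}.$$
For the first comparison, condition on the largest eigenvalue $y_+$, which supplies the decreasing factor $\prod(y_+-y_i)_+^{\boldsymbol\beta}$. For the last, condition on the smallest eigenvalue $y_-$, and note that $(y-y_-)_+^{\boldsymbol\beta}/y^r$ is increasing.

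The mean counting functions of these ensembles thus differ by at most one. This remains true with the extra weight $e^{t\sum g}$. Integrating $\partial_tG_{\boldsymbol\beta}(tg)$ from 0 to 1 proves the claim. Larger changes follow by iteration, and changes of $a'$ by reflection.

We may now choose convenient exponents. The Toeplitz determinant of size $2N$ with even symbol $e^g$ and Fourier coefficients $c_j$ factorizes as
$$\det(c_{i-j}+c_{i+j+1})\,\det(c_{i-j}-c_{i+j+1}),\qquad 0\le i,j<N .$$
The determinant is a circular $\boldsymbol\beta=2$ average, and its factors are Jacobi averages with $(a,a')=(\mp\frac12,\pm\frac12)$. The Dyson case therefore gives $2G_2(g)\le\mathcal E(g')/4\pi^2+C\int|g'|$.

For suitable fixed Jacobi exponents, Forrester and Rains [20] proved
$${\rm even}({\rm OE}_N\cup{\rm OE}_{N+1})={\rm UE}_N,\qquad {\rm even}({\rm OE}_{2N+1})={\rm SE}_N .$$
Here OE, UE and SE have $\boldsymbol\beta=1,2,4$, the union is of independent spectra, and "even" keeps every second eigenvalue. A sum of $g$ over all points equals twice the sum over the even points, up to $O(\int|g'|)$. Hence $2G_1(g)\approx G_2(2g)$ and $G_4(g)\approx G_1(g/2)$. In all three cases,
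$$G_{\boldsymbol\beta}(g)\le\frac{\mathcal E(g')}{4\pi^2\boldsymbol\beta}+C\int|g'|\,d\theta .$$
Since $\xi(g)=2\sum_ig(\theta_i)+\Gamma g(0)$, this is (20).

## Appendix B: The fluctuation bound

We prove (24), writing $\Phi=\Phi_t$. The idea of linearizing a quadratic weight by a Gaussian integral and then applying a sharp Szegő-type bound is taken from Johansson [21].

First, the kernel of $K_\Phi$ is tame. Property (a) and $\int\Phi'=2\pi$ give $\Phi'\le M^C$ and $|\Phi^{(j)}|\le M^{C_j}\Phi'$. Within $M^{-C}$ of the diagonal, the kernel is
$$\log\int_0^1\Phi'\big(\theta'+r(\theta-\theta')\big)\,dr$$
plus tame terms, and is therefore tame. Elsewhere,
$$\big|\sin\tfrac12(\Phi(\theta)-\Phi(\theta'))\big|\ge M^{-C}\max\big(\Phi'(\theta),\Phi'(\theta')\big),$$
which controls every derivative of its logarithm. The bilinear form of $K_\Phi$ is consequently bounded by $A\|\xi\|\|\zeta\|$, with $1\le A\le M^C$.

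For smooth neutral $\zeta$, put $\mathcal E_\Phi(\zeta)=\mathcal E(\Phi_*\zeta)=\mathcal E(\zeta)-K_\Phi(\zeta)$. Since $\|\zeta\|^2\le\mathcal E(\zeta)$, we have $\mathcal E_\Phi\le2A\,\mathcal E$. Inequality (20) is Möbius invariant, so it gives
$$\log\langle e^{\xi(g)}\rangle_*\le\tfrac12V(g)+C\!\int|g'|,\qquad V(g)=\frac{\mathcal E_\Phi(g')}{\pi^2b}=\sup_\zeta\frac{\zeta(g)^2}{b\,\mathcal E_\Phi(\zeta)} .\tag{B1}$$
Moreover $V(g)\le CA\int g'^2$. Applying (B1) to $\pm g$, scaled so that $A\int g'^2=1$, proves the first bound in (24). It follows that $\langle\|\xi\|^2\rangle_*\le CA$, and Jensen's inequality gives
$$\langle e^X\rangle_*\ge e^{-M^C}.\tag{B2}$$

For the upper bound, set $\gamma=1/(4A)$ and define the non-negative quadratic form
$$\widetilde K(\xi)=\inf_\zeta\big[(1-\gamma)\,\mathcal E_\Phi(\zeta)+6A^2\|\xi-\zeta\|^2\big].$$
It is at most $(1-\gamma)\mathcal E_\Phi$, and at most $6A^2\|\cdot\|^2$. For every $\zeta$, Young's inequality gives
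$$-K_\Phi(\xi)+\tfrac18\|\xi\|^2\le-K_\Phi(\zeta)+\tfrac12\|\zeta\|^2+6A^2\|\xi-\zeta\|^2 .$$
The first two terms on the right are at most $\mathcal E_\Phi(\zeta)-\frac12\mathcal E(\zeta)\le(1-\gamma)\mathcal E_\Phi(\zeta)$. Hence
$$-K_\Phi(\xi)+\tfrac18\|\xi\|^2\le\widetilde K(\xi).\tag{B3}$$

Let $g$ be a centered Gaussian function with $\mathsf E\,\xi(g)^2=b\widetilde K(\xi)$. It satisfies $\mathsf E\int g'^2\le CA^2$, because $\sum j^2/j^4$ converges. By (B1), for any $\epsilon>0$,
$$\langle e^{\frac b2\widetilde K}\rangle_*=\mathsf E\,\langle e^{\xi(g)}\rangle_*\le e^{C/\epsilon}\,\mathsf E\exp\frac12\Big[V(g)+\epsilon\int g'^2\Big].$$
Relative to the covariance of $g$, the form $V$ has eigenvalues at most $1-\gamma$ and trace at most $CA^3$. Choose $\epsilon=cA^{-3}$. The form in brackets then has eigenvalues $e_j\le1-\gamma/2$, still with sum at most $CA^3$. The Gaussian integral is
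$$\prod_j(1-e_j)^{-1/2}\le e^{CA^4}.$$

Finally, $\xi(W_t)\le b\|\xi\|^2/32+M^C$. Together with (B3) this proves the second bound in (24). Dividing by (B2) proves the third.

## Appendix C: Estimates on the interpolation

We verify properties (a)–(c). From (9), for $|q|\ge1$,
$$c\,\rho(q)\le|F(q)|\le C|q|\,\rho(q).\tag{C1}$$

Consider first the region $|f|\le4n$. There $F$ and $f$ are comparable, $|q|\le M$, and $\rho(q)\le Cn$. A fixed fraction of the total charge lies outside this region, and $\rho(q)\le C\mathcal N$ everywhere, so $L/2-|q|\ge c$. Either $|q|\le L/4$ or $L\le4M$, and in both cases $\cos(\pi q/L)\ge c/M$. The changes of variable among $q$, $x$ and $\theta$, and their inverses, therefore have derivatives bounded by powers of $M$.

Since
$$\log\frac{df}{dq}=\log\rho(q)-2\log\cos\frac{\pi F}{\mathcal N},$$
both $f/n$ and $\log\partial_xf$ are tame in this region. This proves (a) on $|f|\le n$, where $f_t=f$ and $W_t=W$. It also shows that $I_n$ lies at least $M^{-C}$ from $\{|f|\ge n\}$, which proves (b).

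Outside $I_n$, put $u=f_t/(nx)$. We claim that
$$u\ \text{and}\ nW_t\ \text{are tame},\qquad u\ge M^{-C},\qquad \partial_xf_t\ge nM^{-C}.\tag{C2}$$
These conditions survive convex combinations, so it is enough to check the endpoints of the interpolation.

On $n/2\le|f|\le4n$, (C1) gives $cn/M\le\rho(q)\le Cn$, and $nW$ is tame by (9). Also $1\le x_n\le M^C$. In the transition region of (22) we have $2n|x|/x_n\ge|f|$, so the derivative of the cutoff contributes non-negatively and
$$\partial_xf_n\ge\min(\partial_xf,\ 2n/x_n).$$
Beyond the transition, $u$ is constant and $W_n=0$. This proves (C2) for $f_n$ and $f_{2n}$.

In the last interpolation $n>\mathcal N/200$, so $L\le2M$. Outside $I_n$ we then have $c/M\le\rho(q)/\mathcal N\le C$. Each of the maps
$$\theta\ \mapsto\ \frac{2\pi q}L\ \mapsto\ \frac{2\pi F}{\mathcal N}\ \mapsto\ 2\arctan\frac fn$$
fixes $\pi$, has derivatives bounded by powers of $M$, and has first derivative at least $M^{-C}$ there. With (9), this proves (C2) for $(f,W)$.

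It remains to use the identities
$$\Phi_t'=\frac{\partial_xf_t/n}{\cos^2\frac\theta2+u^2\sin^2\frac\theta2},\qquad \frac{\partial_xf_t}n=u+u'\sin\theta,\qquad \psi=-\frac{\dot u\,\sin\theta}{\partial_xf_t/n},$$
$$\frac n{\rho_t}=\frac2{\Phi_t'}\Big[\cos^2\frac{\Phi_t}2+\Big(\frac{\pi n}{\mathcal N}\Big)^2\sin^2\frac{\Phi_t}2\Big].$$
The functions $\dot u$ and $n\dot W_t$ are differences of endpoint values, and so are tame. With (C2), these identities give (a) and (c) outside $I_n$.
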